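# Diffusion Restrictions Across Dimensions: Seven More Cases of Intrinsic Cross-Model Simulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hader and Patitz compared eight classes of tile-assembly systems, obtained by varying dimension, diffusion and directedness. They determined 52 of the 64 intrinsic simulation relations among them. We settle seven of the remaining twelve. First, we strengthen their separation of the Planar aTAM from the aTAM: one Planar aTAM system cannot be simulated by any three-dimensional system, even one with restricted diffusion. Second, we show that such a system must be undirected, since a single two-dimensional aTAM tile set simulates every directed Planar aTAM system. Third, we construct a directed Spatial aTAM system that no directed 3D aTAM system simulates.

## 1 Introduction

In Winfree's abstract Tile Assembly Model (aTAM) [10], whether a tile can attach depends only on its neighbors. The Planar aTAM (PaTAM) and its three-dimensional counterpart, the Spatial aTAM (SaTAM) [6], add a global condition: the tile must be able to reach its location from far away. A single attachment can then stop growth at any distance.

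Intrinsic simulation measures what this condition contributes. It asks one system to reproduce the growth of another, with blocks of tiles standing for single tiles. The aTAM has a tile set that simulates all of its systems [5], as do the 3D aTAM (3DaTAM) and the SaTAM [6]. The directed aTAM [8], the PaTAM and the directed PaTAM [6] do not.

Hader and Patitz [7] studied simulation between these classes. They proved that the aTAM and PaTAM are incomparable, that the 3DaTAM cannot simulate the SaTAM, and that the PaTAM can simulate the directed PaTAM. All twelve cases they left open concern simulating diffusion-restricted systems. We know of no later work that resolves them.

### 1.1 Our results

Table 1 shows the three columns of the table in [7] that had open entries.

| Simulator | PaTAM, all | PaTAM, directed | SaTAM, directed |
|---|---|---|---|
| aTAM, all | no [7] | **yes (Thm. 2)** | no [7] |
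| aTAM, directed | no [7] | ? | no [7] |
| PaTAM, all | no [6] | yes [7] | no [7] |
| PaTAM, directed | no [7] | no [6] | no [7] |
| 3DaTAM, all | **no (Thm. 1)** | **yes (Thm. 2)** | ? |
| 3DaTAM, directed | no [7] | ? | **no (Thm. 3)** |
| SaTAM, all | **no (Thm. 1)** | **yes (Thm. 2)** | **yes**† |
| SaTAM, directed | no [7] | ? | ? |

*Table 1. Whether the row's class simulates the column's class using one tile set. Bold entries were open in [7]. The entry marked † follows immediately from the universality of the SaTAM [6].*

In particular, none of the eight classes is universal for the PaTAM. Five entries remain open, and four of them require a directed simulator.

Section 2 fixes definitions. Section 3 states the theorems and explains their ideas. Section 4 contains the proofs.

## 2 Preliminary definitions

### 2.1 The models

We use the definitions of [7]. A tile type is a unit square or cube with a glue on each side, and a glue has a label and a nonnegative integer strength. A system $\mathcal T=(T,\sigma,\tau)$ consists of a finite tile set, a finite stable seed assembly and a threshold. A tile can attach at an empty location if the glues it matches have total strength at least $\tau$.

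A *run* is a finite or infinite sequence of attachments. We write $\alpha\to\beta$ if a run leads from $\alpha$ to $\beta$, and $\alpha\sqsubseteq\beta$ if $\alpha$ is a subassembly of $\beta$. An assembly $\alpha$ is *producible* if $\sigma\to\alpha$, and *terminal* if nothing can attach to it. A system is *directed* if it has exactly one producible terminal assembly.

An empty location is *constrained* if its component in the lattice graph of empty locations is finite. The PaTAM (in $\mathbb Z^2$) and the SaTAM (in $\mathbb Z^3$) forbid attachments at constrained locations. All distances are $\ell_1$ distances, and *neighbors* are at distance 1.

### 2.2 Intrinsic simulation

We call the locations of the simulated system $\mathcal T$ *cells*. Each cell corresponds to a block of side $m$ in the simulator $\mathcal S$. A partial function maps block contents to tile types of $\mathcal T$, and once defined its value is unchanged by further tiles. A cell *resolves* when this value becomes defined. When $\mathcal S$ is three-dimensional, a two-dimensional $\mathcal T$ is placed in the plane $z=0$.

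We say that $\mathcal S$ *simulates* $\mathcal T$ if the following hold.

1. The producible assemblies of $\mathcal S$ represent exactly those of $\mathcal T$, and likewise for the producible terminal assemblies.
2. In a producible assembly with more than one nonempty block, each nonempty block belongs to a resolved cell or a neighbor of one. That is, there is no *diagonal fuzz*.
3. If $\alpha'\to\beta'$ are producible and represent $\alpha$ and $\beta$, then $\alpha\to\beta$.
4. Each producible $\alpha$ has a nonempty set $\Pi_\alpha$ of producible representatives. Each member can grow into a representative of any producible $\beta$ with $\alpha\to\beta$, and every producible representative of $\alpha$ can be grown from a member.

We use the theorem of Doty et al. [5]: *there is a tile set $U$ such that every aTAM system is simulated by an aTAM system with tile set $U$ and threshold 2.* Their formulation permits diagonal fuzz, and our application allows for this.

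### 2.3 Window movies

A *window* is a cut through an assembly. Its *movie* in a run lists, in order, the placements on either side of the cut. The Window Movie Lemma [9] applies to the aTAM and 3DaTAM. It says that if two translated windows have the same movie, the growth beyond one can be replaced by a translate of the growth beyond the other. The two sequences of placements are interleaved along their common movie, so every tile still finds the glues it originally used.

## 3 Results

### 3.1 The 3DaTAM and SaTAM cannot simulate the PaTAM

**Theorem 1.** *There is a PaTAM system with threshold 1 that is simulated by no 3DaTAM system and no SaTAM system.*

An aTAM system is also a 3DaTAM system, so this contains the separation in [7].

Our system grows three infinite paths. In any run of a simulator, activity near the seed eventually stops, after which the paths grow independently. We combine two runs so that the outer paths touch at a corner while the middle path keeps growing. Limited traffic through a narrow region is an idea used in [7], and diagonal contact is used in [6]. As in [6], the ban on diagonal fuzz is essential to the argument.

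### 3.2 The aTAM can simulate the directed PaTAM

**Theorem 2.** *There is a single aTAM tile set that, at threshold 2, simulates every directed PaTAM system. The same holds in the 3DaTAM and the SaTAM.*

One cannot simply drop the diffusion rule. Even in a directed system, a tile may close a loop and expose glues on both sides of it, and only those outside may be used.

Our simulator tells the two sides apart by storing in each cell the total turning of a path from the seed, modulo $8\pi$. Turning angles modulo a constant are used similarly to recognize outer boundaries in programmable matter [3, 4]. The main work is to exchange these labels in the plane, without diagonal fuzz and without waiting for cells that may never resolve. As in [5], we settle races by competition for single locations.

### 3.3 The directed 3DaTAM cannot simulate the directed SaTAM

**Theorem 3.** *There is a directed SaTAM system that is simulated by no directed 3DaTAM system.*

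A periodic ribbon of hollow chimneys passes between thin bars. Each chimney receives a flag tile, unless bars already cover both of its ends. Elsewhere, ribbons cross single bars that grow concurrently with them, and a directed simulator cannot allow a conflict at such a crossing. We deduce that some ribbon can pass both bars undisturbed and place a forbidden flag. The use of a planter and crashing lines follows [7, 8].

## 4 Technical details and proofs

### 4.1 The 3DaTAM and SaTAM cannot simulate the PaTAM

**The system.** The seed of $\mathcal P$ is the column $\{0\}\times[-11,10]$. It exposes a glue $E$ to the east in rows $10$, $0$ and $-11$. For each pair of non-opposite directions $d,d'\in\{E,N,S\}$ there is a tile type that is entered by a step $d$ and left by a step $d'$. Its entry and exit glues are labeled $d$ and $d'$. All strengths and the threshold are 1.

Each of the words
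$$W_0=(ESS)^5E(ENN)^5EE,\qquad W_1=E(ENN)^5E(ESS)^5E$$
has displacement $(13,0)$. For $w\in\{0,1\}^{\mathbb N}$, let $A_w,C_w,B_w$ be the paths that follow $W_{w_0}W_{w_1}\cdots$ from rows $10,0,-11$ respectively. Together with the seed they form a terminal assembly $\alpha_w$, which can be produced column by column.

Two cells of one path that are $d$ columns apart differ in height by at most $2d+2$. Distinct paths of $\alpha_w$ are therefore at distance at least $\min_d\,(d+\max(0,8-2d))=4$.

**Stabilization.** Suppose a 3DaTAM or SaTAM system $\mathcal S$ simulates $\mathcal P$. For each $w$, fix a run $\rho_w$ whose result represents $\alpha_w$. Every stage of it represents the seed and an initial segment of each path.

Let $K$ be the union of the blocks of $[-1,1]\times[-14,14]\times[-1,1]$. The *zone* of a path or segment is the union of the blocks within distance 1 of it, minus $K$. All tiles lie in $K$ or in the zones of the represented segments. Paths at distance at least 4 have disjoint, nonadjacent zones.

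For each $X\in\{A,B,C\}$ and each stage of $\rho_w$, define a graph $G_X$ on $K\cup\{\infty\}$:

- Join $k$ and $k'$ if an empty path within $K\cup\operatorname{zone}(X_w)$ connects them.
- Join $k$ and $\infty$ if such a path from $k$ can be extended by one step to a location outside $K$ and all three zones.

Every empty unconstrained location of $K$ is connected to $\infty$ in $G_A\cup G_B\cup G_C$.

These finite graphs only lose edges. So there is a finite stage $\gamma_w$ after which they are constant and no tile is placed in $K$. There are only countably many possibilities for $\gamma_w$ and its graphs. Hence uncountably many $w$ share the same stage $\gamma$ and the same graphs.

Among these choose $w,w'$ that first differ at an index $n$, with $w_n=0$ and $w'_n=1$. We can take $n$ so large that column $x_0=13n$ is more than ten cells east of everything in $\gamma$.

**Combining the runs.** The path $A_w$ visits $q=(x_0+5,0)$, and $B_{w'}$ visits $r=(x_0+6,-1)$. Let $\bar A$ and $\bar B$ be their segments strictly before these cells. Let $\bar C$ be the segment of the middle path represented in $\gamma$, and let $c$ be its next cell.

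These three segments are pairwise at distance at least 4. Since $\alpha_w$ and $\alpha_{w'}$ agree through column $x_0$, only pairs of cells beyond that column need checking. There, $\bar A$ has height at least 2 except at $(x_0+5,1)$, and $\bar B$ has height at most $-3$ except at $(x_0+6,-2)$.

Starting from $\gamma$, replay the following placements:

1. those of $\rho_w$ in $\operatorname{zone}(A_w)$, until $q$ resolves;
2. those of $\rho_{w'}$ in $\operatorname{zone}(B_{w'})$, until $r$ resolves;
3. those of $\rho_w$ in $\operatorname{zone}(C_w)$, until $c$ resolves.

They lie in the zones of $\bar A$, $\bar B$ and $\bar C$ respectively. Each tile therefore finds its location empty and has the same neighbors as in its original run.

If $\mathcal S$ is an SaTAM system, we must also check diffusion. Call a location *free* if it is outside $K$ and the zones of $\bar A,\bar B,\bar C$. A free location has an empty vertical ray to infinity.

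At each replayed step, the contents of $K\cup\operatorname{zone}(\bar X)$ are those of some stage at or after $\gamma$ in the run used for $X$. Take a path that witnesses an edge of $G_X$ at that stage. It is still empty as long as it stays in $K\cup\operatorname{zone}(\bar X)$. If it leaves this set, it enters a free location, because the zones are nonadjacent and the two runs have the same zones near $K$. So every location of $K$ connected to $\infty$ in $G_A\cup G_B\cup G_C$ is still unconstrained.

The original diffusion path of the tile being placed likewise stays empty until it reaches either a free location or such a location of $K$. Thus every replayed step is legal.

After the second phase, the represented outer paths end at the diagonally adjacent cells $q$ and $r$. Together with the seed they enclose the empty cell $c$. The third phase fills $c$, contradicting condition 3. This proves Theorem 1. ∎

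### 4.2 The aTAM can simulate the directed PaTAM

Fix a directed PaTAM system $\mathcal T=(T,\sigma,\tau)$ with terminal assembly $\alpha$. We may assume that no glue strength exceeds $\tau$. We first build an aTAM simulator $\mathcal S$ whose tile set depends on $\mathcal T$.

**Lemma 4.** *Let $\beta$ be producible. Then $\beta\sqsubseteq\alpha$, and no cell of $\operatorname{dom}\alpha$ is constrained in $\beta$. If a tile type $t$ has enough matching glue at an empty cell $p$, then either $t=\alpha(p)$, or $p\notin\operatorname{dom}\alpha$ and $p$ is constrained.*

*Proof.* A finite producible assembly extends to a terminal one by a fair run, and a constrained cell stays empty forever. This gives the first two claims for finite $\beta$. If $p$ is unconstrained, attaching $t$ is legal, which gives the third. For infinite $\beta$, each tile and each finite enclosure is already present at a finite stage. ∎

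#### 4.2.1 Recognizing the inside of a loop

The *ring* of a cell consists of the eight cells around it. Consider a rooted tree of cells whose edges join neighbors. We label its cells with angles.

The root has label $\theta=\pi/8$. Suppose $u$ is labeled and $v$ is a ring cell of $u$ other than its parent. Let $\theta_u(v)$ be the argument of $v-u$ that lies in $(\theta(u)-\pi,\theta(u)+\pi)$. If $v$ is a child of $u$, its label is $\theta(v)=\theta_u(v)$.

For non-root $u$, the values $\theta_u$ linearly order the seven ring cells other than the parent. The word *between* refers to this order.

Let $u,v$ be tree cells in each other's rings, where $u$ is not the root and neither is the parent of the other. The tree path from $v$ to $u$, followed by the segment from $u$ to $v$, is a simple polygon $P(u,v)$. Put
$$\Delta(u,v)=\theta_u(v)-\theta_v(u).$$
For a neighbor $p$ of $u$ outside the tree, say that $(u,v)$ *excludes* $p$ if $\theta_u(p)-\theta_u(v)$ and $\Delta(u,v)$ have the same sign.

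**Lemma 5.** *We have $\Delta(u,v)\in\{\pm\pi,\pm3\pi\}$, so exclusion depends only on relative positions and labels modulo $8\pi$. Suppose $v$ does not descend from a child of $u$ lying between $v$ and $p$. Then $(u,v)$ excludes $p$ if and only if $p$ is inside $P(u,v)$.*

*Proof.* Let $b$ be the last common ancestor of $u$ and $v$. Let $\phi$ and $\psi$ be the values of $\theta_b$ at the successor and predecessor of $b$ on the polygon.

The signed exterior angles at the vertices other than $b$ telescope to $\Delta-(\phi-\psi)$. The exterior angle at $b$ is $\phi-\psi-\pi\operatorname{sgn}(\phi-\psi)$. The total is thus $\Delta\pm\pi$. For a simple polygon it is $2\pi$ if the polygon is counterclockwise and $-2\pi$ otherwise. Hence $\Delta\in\{\pi,3\pi\}$ in the first case and $\Delta\in\{-\pi,-3\pi\}$ in the second.

Now rotate a ray at $u$ from $v$ to $p$, avoiding the direction of the parent. By hypothesis it passes no edge of the polygon incident to $u$. Also, the segment from $u$ to $p$ meets the polygon only at $u$. So $p$ is on the left of the polygon exactly when $\theta_u(p)>\theta_u(v)$. The left side is the inside exactly when $\Delta>0$. ∎

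A lattice path can meet $P(u,v)$ only at tree cells. An empty cell inside $P(u,v)$ is therefore constrained in any assembly containing the tree.

#### 4.2.2 Tile gadgets

We describe $\mathcal S$ as a periodic network of one-way wires and write-once nodes, carrying signals from a finite set. A *merge* $s\vee t$ is written by whichever input arrives first. A *join* $s\wedge t$ is written once both have arrived.

A plane network of this kind is realized at threshold $2\tau$ by routing it on a sufficiently fine grid. Glue labels specify the position in the block, the direction of travel and the signal. Wire, fork and merge tiles have one input glue of strength $2\tau$, with a tile type for each input and signal. Join tiles have two input glues of strength $\tau$. Forks supply additional outputs. Every tile needs all of its input glues, so none is ever exposed and nothing grows backwards.

Two wires may cross if at most one of them ever carries a signal. The shared location passes that signal straight on.

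**Contests.** We use two gadgets, *ports* and *seams*. Each is shared by two cells, its *parties*. Each party has inputs $i_1,i_2$ and outputs $o_1,o_2$, for a first and a second pass.

The parties send *claims* from opposite ends of a *line* toward a central merge $M$. The party whose claim writes $M$ is the *winner*. On the way, each claim passes *guards*: one in a port and three in a seam. A guard is a merge that can also be written by the opposing party. It forwards the claim only if the claim wrote it.

The remaining wiring consists of two *layers*, one for each possible winner. The node $M$ signals only the winner's layer. The layers are exchanged by a half turn, so we describe just one.

**Crossovers.** The winner takes a signal $t$ across the line at one of the loser's guards $g$. This uses two auxiliary signals $s,s'$ and the nodes
$$J=s\wedge(g\text{ holds the claim}),\qquad D=t\vee J,\qquad E=s'\wedge g,$$
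where $D$ is the second input of $g$. We denote this by $(D,E)=\operatorname{cross}(g;t,s,s')$. It has two properties.

- **(C1)** If $s$ and $s'$ arrive, and either $t$ arrives or the claim reaches $g$, then $D$ and $E$ are eventually written. Indeed, $g$ is written either by $D$ or by the claim, and in the latter case $J$ writes $D$.
- **(C2)** While the loser has issued no claim, $D$, $g$ and $E$ can be written only by way of $t$, in that order.

**Ports.** In a port, a party's claim is its input $i_1$. If $u$ wins against $v$, whose guard is $g$, the layer is
$$(D,E)=\operatorname{cross}(g;\ M\wedge u.i_2,\ M,\ M),$$
$$u.o_1=M,\qquad u.o_2=E,\qquad v.o_1=E\wedge v.i_1,\qquad v.o_2=D\wedge v.i_1.$$
Every block contains four ports, one toward each corner. The parties of a port in block $x$ are the two neighbors of $x$ that touch that corner. They are diagonal to each other.

**Seams.** Every two neighboring cells $x,y$ share a seam, whose line joins the centers of their blocks. A cell issues its seam claims when its center is written.

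Suppose $y$ wins. Let $g_1,g_2,g_3$ be the guards of $x$, listed from $M$ toward $x$. Let $L$ and $R$ be the left and right ports of $y$ inside block $x$, as seen from $y$. Their terminals below are those of the party $y$. The layer is
$$\begin{aligned}
L.i_1&=M\wedge y.i_1, & (D_1,E_1)&=\operatorname{cross}(g_1;L.o_1,M,M),\\
R.i_1&=E_1, & y.o_1&=R.o_1,\\
R.i_2&=R.o_1\wedge y.i_2, & (D_2,E_2)&=\operatorname{cross}(g_2;R.o_2,E_1,D_1),\\
L.i_2&=E_2, & y.o_2&=L.o_2,\\
x.o_1&=E_2, & x.o_2&=D_2.
\end{aligned}$$
In addition, $E_2$ is the second input of $g_3$. We call this signal the *message* from $y$ to $x$.

```
SEAM, y wins              center of x
                              |
  x.o1 <---+----------------> g3
           |                  |         +----> x.o2
  L.i2 <-- E2 <-------------- g2 <----- D2 <-- R.o2
           ^                  | \       ^
           |                  |  +----> J2
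           |                  |         ^
  L.o1 --> D1 --------------> g1 -----> E1 --> R.i1
           ^                / |         ^
           J1 <------------+  |         |
           ^                  |         |
           +----------------- M --------+
           v                  |      +--+----- R.o1
  L.i1 <-- &                  |      |  v
  L.o2 -+  ^                  |      |  & ---> R.i2
  y.o2 <+  |                  |      |  ^
           |                  |      |  +----- y.i2
  y.i1 ----+                  |      +-------> y.o1
                          center of y

PORT, u wins         v.i1
                      |
  v.o1 <-- & <--------+-------> & --> v.o2
           ^          |         ^
  u.o2 <-- E <------- g <------ D <-- & <-- u.i2
           ^          | \       ^     ^
           |          |  +----> J     |
           |          |         ^     |
           +--------- M --------+-----+---> u.o1
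                      |
                     u.i1
```
*Figure 1. One layer of each gadget. The symbol & denotes a join. The winner's own guards are omitted.*

**Layout.** For each cell, link its output $o_1$ at each seam to its input $i_1$ at the next seam clockwise. Link $o_2$ to $i_2$ at the next seam counterclockwise.

Draw each seam in the diamond spanned by its two centers and the endpoints of their common side. These diamonds tile the plane and meet along half-diagonals of blocks. On each half-diagonal place, going outward from the center, the first-pass link, the second-pass link and the port. This agrees with the order of terminals in Figure 1.

Each layer is planar, and we overlay the two layers of each gadget, merging them at the output terminals. In an inactive layer, the only wires that can carry a signal lead from the line or an input terminal directly to a join whose other input never arrives. We draw these wires so short that nothing crosses them. Every crossing then involves a wire that is never used.

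**Records.** The *record* of a resolved cell gives its tile type, its label modulo $8\pi$, and whether it is a seed cell. Signals carry sets of records together with their relative positions.

A seam claim carries the claimant's record. A node passes on the union of the sets on the inputs it used, with one exception: when a signal passes from one party to the other, only the sender's own record is kept. Thus the signals of $y$ mention only $y$ and its ring, and there are finitely many signals. Both outputs to the loser of a gadget contain the winner's record.

**Centers.** The four guards $g_3$ of a cell $p$ are adjacent to its center. When such a guard holds a message, it exposes the message to the center. The strength of this glue is twice that of the sender's glue facing $p$ in $\mathcal T$.

Consider a type $t\in T$ and messages from a minimal set $Q$ of neighbors whose glues suffice to attach $t$. We include a center tile with these input glues unless some pair $(u,v)$ excludes $p$, where

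- $u\in Q$ is not a seed cell, and
- $v$ belongs to $Q$ or is recorded in the message from $u$.

Placing this tile resolves $p$ to $t$. We call the members of $Q$ the *inputs* of $p$. A fixed rule selects one input as its parent, which determines its label. On its other sides the center tile exposes claims.

**The seed.** Label $\sigma$ using a spanning tree and write its centers. Run the network until only centers could be written. If a seed cell wins all four of its seams, start its passes by supplying its record at one $i_1$ terminal and one $i_2$ terminal. Afterwards, erase the message glues facing the centers of cells constrained in $\sigma$.

The resulting configuration is finite and connected. Replace its tiles by private copies that bind to each other with strength $2\tau$ and keep their exposed output glues. This is the seed of $\mathcal S$.

#### 4.2.3 Correctness

**Lemma 6.** *A resolved cell $y$ can deliver its message to every unresolved neighbor in finitely many steps, none of which writes a center.*

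*Proof.* A claim is stopped only if the opponent has won, so any gadget that receives a claim gets a winner. In a port, the winner receives $o_1$, and it receives $o_2$ once it supplies $i_2$. A loser that supplies $i_1$ receives both outputs by (C1).

It follows from (C1) that, in a seam that $y$ wins, $i_1$ yields $o_1$. The two inputs together yield $o_2$ and the message.

In a seam that $y$ loses, we show that $D_2$ and $E_2$ are written, so that $y$ receives both outputs. There are three cases.

- If the opponent wrote $g_3$, then $E_2$ is written. So is $g_2$, necessarily by $D_2$.
- If the claim is stopped at $g_2$, then $D_2$ was written from $R.o_2$. This required $E_1$, hence $g_1$, hence $D_1$. So $E_2$ is written too.
- Otherwise the claim reaches $g_1$, and (C1) applies to both crossovers in turn.

A non-seed cell has lost the seam with its parent. A seed cell has either lost a seam or had its passes started. From that point the first pass travels around the cell, and then so does the second. ∎

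**Lemma 7.** *Suppose a non-seed cell $y$ has sent its message to $p$. Let $p=w_0,w_1,\dots,w_k$ be consecutive ring cells of $y$, with $w_0,\dots,w_{k-1}$ still unresolved. Then the message was derived from, and contains the records of, an output to $y$ of each of the following gadgets:*

- *the seam $\{y,w_j\}$, for even $j$ with $0<j\le k$;*
- *both ports of $y$ inside $w_j$, for even $j<k$.*

*Proof.* By (C2), the message was derived from both $L.o_1$ and $R.o_2$ in the seam $\{y,p\}$. Trace the first of these backwards if the $w_j$ run counterclockwise, and the second if they run clockwise.

In a port whose other party is unresolved, each output $o_h$ is derived from $i_h$. In a seam whose other party is unresolved, (C2) shows that the pass goes through both ports. So the trace continues through all the listed gadgets, and no record is dropped along it. ∎

**Lemma 8.** *Every cell that resolves belongs to $\operatorname{dom}\alpha$ and receives its type in $\alpha$.*

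*Proof.* Consider the first violation in a run, at a cell $p$ with input set $Q$. By Lemma 4, all earlier represented assemblies are producible, and $p\notin\operatorname{dom}\alpha$.

For a non-seed cell $r$, its *first use* is the moment just before a cell with input $r$ first resolves. For a seed cell it is the start of the run.

*Claim.* Suppose the first use of $r$ is the start of the run or precedes a correct resolution. Let $x$ be a neighbor of $r$ that is unresolved and unconstrained at that moment. Then $r$ has already won the seam $\{r,x\}$, and every port in $x$ that it shares with an unresolved cell.

For seed cells this follows from the construction of the seed and the proof of Lemma 6. Otherwise, let $s$ be the cell about to resolve. It is unconstrained and has received the message of $r$, and $r$ has no children yet. If a resolved ring cell $v$ lay between $s$ and $x$, then $(r,v)$ would exclude one of them. By Lemma 5 that cell would be constrained. So the whole arc from $s$ to $x$ is unresolved. Apply Lemma 7 to this arc, extended by one cell beyond $x$. The gadgets in the claim all have winners, and the winner must be $r$. This proves the claim.

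Let $\beta$ consist of the seed, the cells of $Q$, their inputs, the inputs of those, and so on. Placing these cells in order of resolution produces $\beta$, by Lemma 4. The same lemma shows that $p$ is constrained in $\beta$. We cannot have $\beta=\sigma$, since then the glues facing the center of $p$ would have been erased. So the last cell $q$ of $\beta$ to resolve is a non-seed member of $Q$.

Since $q$ attaches legally as the last tile of $\beta$, it has an empty neighbor $s$ that is unconstrained in $\beta$. Some cell of $\beta$ lies between $p$ and $s$ in the ring of $q$, as otherwise an empty path would join them. Let $v$ be the first such cell, starting from $p$, and write this arc as $p=w_0,\dots,w_k=v$.

The pair $(q,v)$ excludes exactly one of $p$ and $s$. By Lemma 5, applied to the tree on $\beta$, it cannot exclude $s$. So it excludes $p$. If $v\in Q$, the center tile placed at $p$ does not exist, a contradiction.

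Otherwise, $v$ is a seed cell or an input of a cell of $\beta$, so its first use occurs before $q$ resolves. At that moment $q$ is unresolved and unconstrained. The cells $w_0,\dots,w_{k-1}$ are constrained in $\beta$, so none of them resolves before the violation.

- If $k$ is even, the claim shows that $v$ won the seam $\{v,q\}$.
- If $k$ is odd, then $w_{k-1}$ is a common neighbor of $v$ and $q$. It was unconstrained at the first use of $v$, because $q$ was. The claim shows that $v$ won the port in $w_{k-1}$ that it shares with $q$.

In both cases Lemma 7 puts the record of $v$ in the message from $q$ to $p$. Again the center tile does not exist. ∎

**Lemma 9.** *If a pair $(u,v)$ examined by the center rule excludes an unresolved cell $p$, then $p$ is constrained in the represented assembly.*

*Proof.* We verify the hypothesis of Lemma 5. If $v\in Q$, then $v$ and $p$ are consecutive in the ring of $u$, and nothing lies between them.

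Otherwise, suppose $v$ descends from a child $w$ of $u$ lying between $v$ and $p$. The record of $v$ entered the signals of $u$ at a gadget shared by $u$ and $v$. It cannot pass through the seam with the parent of $u$, which $u$ lost. To reach the message to $p$, it must therefore cross the line of the seam $\{u,w\}$ at $g_1$ or $g_2$. By (C2), both guards were written before $w$ received its message, hence before $v$ resolved. So neither holds the record of $v$, a contradiction. ∎

**Proof of Theorem 2.** By Lemmas 4 and 8, every resolution in $\mathcal S$ is a legal attachment of $\mathcal T$. By Lemmas 6 and 9, every legal attachment can be carried out from *every* producible representative, without resolving another cell. Both statements extend to infinite assemblies, since each attachment and each message depends on finitely many earlier steps.

These statements give conditions 1, 3 and 4, with $\Pi_\beta$ the set of all producible representatives of $\beta$. In particular, a terminal assembly of $\mathcal S$ must represent $\alpha$.

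A seam is active only if one of its two cells is resolved. A port or link in block $x$, including the short wire at the end of a link, is active only if $x$ or a neighbor of $x$ is resolved. This gives condition 2. We draw the network away from block boundaries, except where a seam crosses the interior of the side common to its two cells. Then even the eight locations around any tile lie in permitted blocks.

Finally, simulate $\mathcal S$ using the tile set $U$ of [5], and compose the representation functions (compare [1]). Conditions 1 and 3 are preserved by composition. Condition 2 holds because of the margin just arranged. For condition 4, take the union of the sets $\Pi_{\beta'}$ of the second simulation, over all producible representatives $\beta'$ of $\beta$ in $\mathcal S$. This works because each such $\beta'$ can follow every continuation of $\beta$.

An assembly confined to one plane constrains no location of $\mathbb Z^3$. So the same tile set serves in the 3DaTAM and the SaTAM. ∎

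### 4.3 The directed 3DaTAM cannot simulate the directed SaTAM

#### 4.3.1 The system

The system $\mathcal D$ has threshold 2. Its *planter* is a standard zig-zag Turing machine simulation (see [2]). It fills a wedge of the plane $z=0$ one tile at a time, with the tape along the $x$-axis and successive rows to the north. The machine can mark any computed set of columns, wait, and then have one row place special tiles in all marked columns.

For each $n\ge100$ the planter starts a *batch* of $n^2$ *threads*, indexed by $t=(i,j)\in\{1,\dots,n\}^2$. Different batches use well-separated ranges of columns. In coordinates local to a batch, put $W=3n(n^2+1)$. Thread $t$ has a *site* $(X_t,Y_t)$, chosen as follows.

- The $X_t$ are $3n,6n,\dots,3n^3$, assigned in lexicographic order of $(i,-j)$.
- The $Y_t$ are multiples of 4, increasing in lexicographic order of $(i,j)$. They are at least $n$, and at least $n$ apart.

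**Routes.** A thread with site $(X,Y)$ first grows a one-tile-wide path with corners
$$\begin{gathered}(X+n,Y,10),\ (0,Y,10),\ (0,Y,30),\ (W,Y,30),\ (W,Y,20),\\ (X-n,Y,20),\ (X-n,Y,25),\ (X-n,0,25),\ (X,0,25),\ (X,0,11).\end{gathered}$$
The segments at heights 10 and 20 are its *lower bar* and *upper bar*.

Vertical segments are hard-coded. Each horizontal segment repeats one tile type until it is blocked. Suppose it travels in direction $d$, ends at $e$, and then turns in direction $d'$. A guide tile at $e+d$ blocks it. A second guide tile at $e+d+d'$ cooperates with the tile at $e$ to place the next tile at $e+d'$.

The two guides lie on a hard-coded loop that leaves the planter five rows south of $e$ and approaches the row of $e$ only at the heights of the guides. The planter continues only after this loop has returned to it. The thread itself is started from row $Y+5$ by a hard-coded path of height 10. All of its guides are then in place. The planter does not wait for threads.

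**Ribbons.** After its route, the thread grows an infinite periodic *ribbon* to the north. For each $h\ge1$, the ribbon has a *chimney* consisting of the eight vertical columns around $(X,4h)$, at heights 11 through 19.

A single path builds these columns, going alternately up and down. It starts at the bottom of the southwest column, proceeds counterclockwise, and ends at the bottom of the west column. This last tile exposes a strength-2 glue to a *flag* tile at $(X,4h,11)$. The path continues along $x=X-2$ to the next chimney, independently of the flag.

**Directedness.** Distinct threads never compete for a location, and each tile type is determined by its inputs. The only locations that can become constrained are inside chimneys.

The chimney of thread $t$ in row $Y_s$ is eventually covered from below if $X_t\le X_s+n$, and from above if $X_t\ge X_s-n$. Both hold only when $s=t$. In that case both bars precede the ribbon, so the flag location is constrained as soon as its glue appears. Every other flag location remains accessible until it is filled.

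Thus $\mathcal D$ is directed, and flags are missing exactly at the sites.

#### 4.3.2 Making the bars periodic

A bar touches the rest of the assembly at both ends. We therefore need a form of pumping that preserves its length and the order of events at its ends.

**Lemma 10.** *Fix a 3DaTAM system and a box of thickness at least 2 along one axis. There is a constant $M$ with the following property. Let $V_1,\dots,V_N$, with $N\ge3M$, be consecutive translates of the box along that axis, forming a tube away from the seed. Let $\gamma$ be a finite producible assembly whose tiles in the tube touch tiles outside it only across the two end faces. Then some producible assembly agrees with $\gamma$ outside the tube and is periodic on $V_{M+1},\dots,V_{N-M}$, with a period of at most $M$ boxes.*

*Proof.* Fix a run producing $\gamma$. Call a placement on either side of an end face a *tick*. The *state* of the window between two consecutive boxes is its movie, up to translation, interleaved with the ticks. The number of possible states has a bound $\mu$ independent of $N$ and $\gamma$. Regard each of $V_2,\dots,V_{N-1}$ as an edge from the state on its left to the state on its right. These edges form a walk.

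Any walk on these edges with the same length and endpoints also gives a producible assembly. To see this, give each box its original linear order on its own placements, the events of its two windows, and the ticks. Consecutive boxes agree on their common events, so these orders can be merged one after another. The merged order agrees on the ticks with the original order outside the tube, so those two can be merged as well. Each tile then has, when placed, the same neighbors as its original.

Among the first $\mu+1$ states, two are equal. They bound a closed walk of length $\ell\le\mu$. While the part of the walk after it has length at least $\mu\ell$, that part contains two equal states whose distance is a positive multiple of $\ell$. Delete the portion between them, and restore the length by inserting copies of the closed walk. The final walk is periodic except for at most $\mu$ initial and $\mu^2$ final edges. Take $M=\mu^2+2$. ∎

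#### 4.3.3 Proof of Theorem 3

Suppose a directed 3DaTAM system $\mathcal S$ simulates $\mathcal D$, and let $\Omega$ be its terminal assembly. Every producible assembly of $\mathcal S$ is contained in $\Omega$. Two sets of placed tiles *conflict* if they put different types at one location. Below, *bounded* means bounded independently of $n$, and we fix a batch with $n$ sufficiently large.

For a thread $t$, consider the producible assembly of $\mathcal D$ consisting of the planter through this batch, its guides, the route of $t$, and the first $h_0$ chimneys of $t$ with their flags. No other thread has started. Here $h_0$ is a constant exceeding by ten the number of possible movies across a simulated ribbon. Let $\gamma_t$ be a finite producible representative of this assembly.

**The bars.** By condition 2, the tiles representing each bar lie in a tube of cross-section $3\times3$ blocks. Apart from ten cells at each end, this tube touches no other tiles. Apply Lemma 10 to both tubes, and call the result $\gamma_t$ again.

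Except within a bounded distance of their ends, the tubes now carry patterns of bounded period. Let $\Lambda_t$ and $\Upsilon_t$ be the bi-infinite periodic extensions of the lower and upper patterns.

**The ribbon.** In a run producing $\gamma_t$, two windows across the completed part of the ribbon have the same movie. We choose them on block boundaries, a multiple of four cells apart. Let $\vec v$ be the translation between them. Let $F$ be the ribbon tiles beyond the first window, and let $H\subseteq F$ be those between the windows.

Repeated splicing replaces $F$ by
$$F_k=H\cup(H+\vec v)\cup\dots\cup(H+(k-1)\vec v)\cup(F+k\vec v).$$
In the spliced sequence, every tile has enough glue from earlier tiles. So $(\gamma_t\setminus F)\cup F_k$ is producible whenever $F_k$ does not conflict with the two bars. If a tile is already present, we skip its placement.

Put $\Gamma_t=\bigcup_{k\in\mathbb Z}(F+k\vec v)$. This is a periodic set of placed tiles containing every $F_k$. Since $F$ has bounded length, each tile of $\Gamma_t$ between cell rows $n/2$ and $Y_t-n/2$ belongs to some $F_k$ that stops short of the bars. All these tiles therefore belong to $\Omega$.

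**Comparing threads.** Let $L$ be a common multiple of all possible periods, measured in cells. The *type* of $t$ consists of $(X_t,Y_t)\bmod L$ and the triple $(\Lambda_t,\Upsilon_t,\Gamma_t)$, translated to put the site at the origin. The number of types is bounded, so more than $n$ of the $n^2$ threads share one type.

Two of these threads have the same first index. Name them $s,t$ so that $Y_s<Y_t$ and $X_t<X_s$. The ribbon of $t$ crosses the lower bar of $s$ at $(X_t,Y_s)$. Near this crossing, $\Omega$ contains both $\Gamma_t$ and $\Lambda_s$, so these patterns do not conflict. Translation by $Y_t-Y_s$ cell rows preserves $\Gamma_t$ and takes $\Lambda_s$ to $\Lambda_t$. Hence, for this type, the ribbon pattern does not conflict with the lower pattern.

Two of the threads also have different first indices. Name them so that $Y_s<Y_t$ and $X_s<X_t$. The ribbon of $t$ crosses the upper bar of $s$. The same argument shows that, for this type, the ribbon pattern does not conflict with the upper pattern.

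Now take any thread $t$ of this type. The assembly $(\gamma_t\setminus F)\cup F_k$ is producible for every $k$. For large $k$, a translate of $H$ covers the block of $(X_t,Y_t,11)$. Every flag block in $H$ is resolved, and additional tiles cannot change what a block represents. So $\Omega$ represents a flag at the site of $t$, where the terminal assembly of $\mathcal D$ has none. This contradicts condition 1. ∎
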